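\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\SY}{\mathscr{SY}}
\newcommand{\SX}{\mathscr{SX}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\hf}{\tfrac12}
\newcommand{\tl}{\tilde}
\newcommand{\wtl}{\widetilde}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Dr}{\mathrm{Dr}}
\DeclareMathOperator{\ad}{ad}
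\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Drinfeld type presentation via zero modes]{A short proof of the Drinfeld type presentation of twisted Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37.}
\keywords{Twisted Yangians, Drinfeld presentation, zero modes}

\begin{abstract}
We give a short proof of the theorem of Lu, Wang and Zhang which presents the twisted Yangian of type AI by current generators and relations. One entry of the reflection equation describes the action of the Cartan currents. The quadratic relation in rank one and all the Serre relations then follow from the adjoint action of $\mathfrak{so}_N$ and a lemma on symmetric polynomials in two variables.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The problem}

Olshanski \cite{Ol92} defined the twisted Yangian $\Y_N$ of type AI by a reflection equation. Lu, Wang and Zhang \cite{LWZ23} discovered that it also has a presentation by currents $h_i(u)$ and $b_i(u)$, in the style of Drinfeld \cite{Dr88}. This presentation has since been applied to shifted twisted Yangians and finite W-algebras \cite{LPT+25}.

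The proof in \cite{LWZ23} follows the Gauss decomposition method of Brundan and Kleshchev \cite{BK05}. It starts from ten identities in rank one. The Serre relations, whose right-hand sides are nonzero, are the hardest step: a chain of rank two identities leads to a formula in three spectral parameters, which is followed by a coefficient extraction and two inductions. A computation of brackets of root vectors, in seven cases, then shows that the relations suffice. The purpose of this paper is to prove the same theorem without these calculations.

\subsection{Our approach}

We use the generators of \cite{LWZ23}. Apart from statements that two series commute, we need only one identity between Gauss coordinates in two spectral parameters, namely \eqref{key}. It says that conjugation by a diagonal Gauss coordinate acts on the modes $b_{j,r}$ through a rational function. Multiplying these functions gives the relations between $h_i(u)$ and $b_j(u)$. In particular, there are derivations $\partial_i$ which kill the Cartan currents and send $b_{j,r}$ to $\delta_{ij}b_{j,r+1}$.

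The other relations come from the zero modes $s_{ij}^{(1)}$, which act on the generating matrix by infinitesimal rotations. By the Leibniz rule, they act on the first column of the lower triangular Gauss factor by the Riccati type formula \eqref{riccati}.

Now encode a pair of mode numbers $(k,l)$ by the monomial $x^ky^l$. The quadratic relation in rank one and the Serre relation each ask for the values of a linear map on symmetric polynomials in $x,y$, and $\partial_i$ corresponds to multiplication by $x+y$. The Riccati formula gives one value in each even degree, and these determine the map (Lemma~\ref{lem:sym}). Its diagonal entry yields the rank one relation together with the evenness of $h_i(u)$. Its antisymmetric part yields the Serre relations.

We obtain in this way the full presentations of $\Y_N$ and of the special twisted Yangian $\SY_N$; see Theorems \ref{thm:main} and \ref{thm:special}. We quote two classical results: the PBW theorem for $\Y_N$ in its R-matrix generators (Proposition~\ref{prop:PBW}), and Serre's presentation of the Lie algebra of strictly lower triangular matrices.

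\subsection{Earlier work}

Two parts of the original argument have been shortened before. First, the seven cases can be avoided by placing the modes of index $r$ in degree $r+1$; see \cite[Prop.~4.5]{LWZ24} and \cite[\S3]{LZ24}. We adopt this idea in \S\ref{subsec:proof} and include a proof.

Second, it is enough to impose the Serre relations on the zero modes \cite[Thm.~4.14]{LWZ24}; see \cite[\S3]{LZ24} and \cite[Thm.~4.4]{LPT+25} for analogues. Lu \cite{Lu25} reduced the presentation further, to finitely many relations. This leaves little to check in $\Y_N$. However, the reduction in \cite{LWZ24} rests on a PBW theorem for the algebra defined by the current relations, which is obtained by degenerating the Drinfeld type presentation of affine $\imath$quantum groups \cite{LW21}. In rank one the finite presentation also needs an extra relation, for which \cite{Lu25} appeals to \cite{LWZ23}. Our argument verifies every relation directly and needs no such reduction. For the split types BI, CI and DI, Regelskis \cite{Re26} has derived Serre relations in current form from the reflection equation by computations with generating series.

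Several of our tools are borrowed. The corner matrices and symmetries of Sections \ref{sec:tY} and \ref{sec:GD} are those of \cite{BK05,Mol07,LWZ23}. Raising mode numbers by Cartan elements is Levendorskii's device \cite{Le93}, and it is used for the Serre relations in \cite{LWZ23}. Yangian relations are written in terms of polynomials in shift operators in \cite{GTL13}, and zero modes are a familiar tool in the Bethe ansatz \cite{PRS14}. What appears to be new is the deduction of Propositions \ref{prop:bibi} and \ref{prop:serre} from \eqref{riccati} and Lemma~\ref{lem:sym}.

\subsection{Organization}

Section \ref{sec:tY} collects the facts we need about the reflection equation. The currents and the Riccati formula appear in Section \ref{sec:GD}. We verify the relations in Section \ref{sec:low}, and show in Section \ref{sec:Dr} that they are defining relations.

\section{Twisted Yangians of type AI}
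\label{sec:tY}

This section fixes the notation and recalls some standard facts. We write $\bN=\{0,1,2,\dots\}$, $\{a,b\}=ab+ba$, and $\sE_{ij}$ for the matrix units.

\subsection{Twisted Yangians}

Let $\cA$ be a unital associative $\bC$-algebra. Identities in two variables are understood in $\cA[[u^{-1},v^{-1}]][u,v]$. Nonzero elements of $\bC[u,v]$ are not zero divisors there, so we may cancel or invert them.

\begin{dfn}
A \emph{reflection matrix} over $\cA$ is an $N\times N$ matrix $S(u)$ with entries $s_{ij}(u)=\delta_{ij}+\sum_{r\ge1}s_{ij}^{(r)}u^{-r}\in\cA[[u^{-1}]]$ such that
\begin{equation}\label{quat}
\begin{split}
(u^2-v^2)[s_{ij}(u),s_{kl}(v)]={}&(u+v)\big(s_{kj}(u)s_{il}(v)-s_{kj}(v)s_{il}(u)\big)\\
&-(u-v)\big(s_{ik}(u)s_{jl}(v)-s_{ki}(v)s_{lj}(u)\big)\\
&+s_{ki}(u)s_{jl}(v)-s_{ki}(v)s_{jl}(u).
\end{split}
\end{equation}
The \emph{extended twisted Yangian} $\X_N$ has generators $s_{ij}^{(r)}$ and relations \eqref{quat}. The \emph{twisted Yangian} $\Y_N$ is its quotient by the relations
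\begin{equation}\label{symm}
s_{ji}(-u)=s_{ij}(u)+\frac{s_{ij}(u)-s_{ij}(-u)}{2u}.
\end{equation}
\end{dfn}

For $i=j=1$, relation \eqref{symm} says that $s_{11}(u)$ is even. Only this case is imposed in \cite{LWZ23}. As observed there, it implies the others: put $i=k=1$ and $u=-v$ in \eqref{quat}, and cancel $s_{11}(v)$.

\begin{prop}[{\cite[\S3]{MNO96}, \cite[Chap.~2]{Mol07}}]\label{prop:PBW}
Filter $\Y_N$ by $\deg s_{ij}^{(r+1)}=r$, and let $\bar s_{ij}^{(r+1)}$ be the image of $s_{ij}^{(r+1)}$ in the degree $r$ component of $\gr\Y_N$. Then $\bar s_{ij}^{(r+1)}\mapsto(\sE_{ij}-(-1)^r\sE_{ji})z^r$ identifies $\gr\Y_N$ with the enveloping algebra of the Lie subalgebra $\mathfrak{gl}_N[z]^\theta\subset\mathfrak{gl}_N[z]$ spanned by these matrices.
\end{prop}

\subsection{Some basic properties}

Write $\wtl S(u)=S(u)^{-1}=(\tl s_{ij}(u))$.

\begin{lem}\label{lem:basic}
Let $S(u)$ be a reflection matrix of size $N$ over $\cA$.
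\begin{enumerate}
\item For distinct indices $a_1,\dots,a_n$, the matrix $(s_{a_ia_j}(u))$ is a reflection matrix.
\item The transpose of $S(u)$ is a reflection matrix over the opposite algebra $\cA^{\op}$.
\item $\wtl S(-u-\frac N2)$ is a reflection matrix.
\item $[s_{ij}(u),\tl s_{kl}(v)]=0$ whenever $\{i,j\}$ and $\{k,l\}$ are disjoint.
\item The following formula holds, and it remains true when each $s_{pq}(u)$ is replaced by $\tl s_{pq}(u)$:
\begin{equation}\label{zero}
[s_{ij}^{(1)},s_{kl}(u)]=\delta_{kj}s_{il}(u)-\delta_{ki}s_{jl}(u)+\delta_{lj}s_{ki}(u)-\delta_{li}s_{kj}(u).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear. With $\sP=\sum\sE_{ij}\otimes\sE_{ji}$ and $\sQ=\sum\sE_{ij}\otimes\sE_{ij}$, relation \eqref{quat} is the entry in row $(i,k)$ and column $(j,l)$ of
\begin{equation}\label{RE}
(u-v-\sP)S_1(u)(u+v+\sQ)S_2(v)=S_2(v)(u+v+\sQ)S_1(u)(u-v-\sP).
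\end{equation}
Since $\sP$ and $\sQ$ are symmetric, transposing \eqref{RE} gives (2). We have $\sP^2=1$ and $\sQ^2=N\sQ$. Hence, up to scalar factors, $u-v-\sP$ and $u+v+\sQ$ have inverses $u-v+\sP$ and $u+v+N-\sQ$. Inverting \eqref{RE} and replacing $u,v$ by $-u-\frac N2,-v-\frac N2$ gives (3).

For (4), multiply \eqref{RE} by $\wtl S_2(v)$ on the left and on the right, and take the entry in row $(i,k)$ and column $(j,l)$. Each term containing $\sP$ or $\sQ$ has a factor $\delta_{ik}$, $\delta_{il}$, $\delta_{jk}$ or $\delta_{jl}$, so only $(u^2-v^2)[s_{ij}(u),\tl s_{kl}(v)]=0$ remains.

The coefficient of $u^1$ in \eqref{quat} gives \eqref{zero}. It says that $\ad s_{ij}^{(1)}$, applied entrywise, agrees on $S(u)$ with the matrix commutator $[\sE_{ji}-\sE_{ij},\,\cdot\,]$. Two derivations which agree on $S(u)$ also agree on its inverse.
\end{proof}

\section{Gauss decomposition}
\label{sec:GD}

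In this section we introduce the currents and compute the action of the zero modes. Here and in Section \ref{sec:low}, $S(u)$ is an arbitrary reflection matrix of size $N$ over an arbitrary algebra $\cA$.

\subsection{The current generators}

Gaussian elimination gives a unique factorization
\[
S(u)=F(u)D(u)E(u),
\]
where $F(u)=(f_{ij}(u))$ is lower unitriangular, $D(u)=\mathrm{diag}(d_1(u),\dots,d_N(u))$, and $E(u)=(e_{ij}(u))$ is upper unitriangular. We have $d_1=s_{11}$ and $f_{a1}=s_{a1}s_{11}^{-1}$. The Gauss factors of an upper left corner of $S(u)$ are the corresponding corners of $F(u),D(u),E(u)$.

Following \cite{LWZ23}, set $h_0(u)=d_1(u)$ and, for $1\le i<N$,
\begin{equation}\label{currents}
b_i(u)=f_{i+1,i}(u-\tfrac i2),\qquad h_i(u)=d_i(u-\tfrac i2)^{-1}d_{i+1}(u-\tfrac i2).
\end{equation}
Write $b_i(u)=\sum_{r\ge0}b_{i,r}u^{-r-1}$ and $h_i(u)=\sum_{r}h_{i,r}u^{-r-1}$, so that $h_{i,-1}=1$ and $h_{i,r}=0$ for $r<-1$. Note that $b_{i,0}=s_{i+1,i}^{(1)}$.

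\subsection{Corners and the mirror symmetry}

For $0\le m<N$, let $S^{[m]}(u)$ be the product of the lower right corners of size $N-m$ of $F,D,E$, all evaluated at $u-\frac m2$. For $1\le i<N-m$, its $i$-th currents \eqref{currents} are $b_{m+i}(u)$ and $h_{m+i}(u)$.

\begin{lem}\label{lem:corner}
$S^{[m]}(u)$ is a reflection matrix. Its entries commute with $s_{kl}(v)$ for $k,l\le m$.
\end{lem}

\begin{proof}
Since $\wtl S=E^{-1}D^{-1}F^{-1}$, the lower right corner of $\wtl S(u)$ is $S^{[m]}(u+\frac m2)^{-1}$. Thus $S^{[m]}(u)$ is obtained from $S(u)$ by the operations (3), (1), (3) of Lemma \ref{lem:basic}, the last one in size $N-m$. The second assertion follows from Lemma \ref{lem:basic}(4).
\end{proof}

\begin{cor}\label{cor:comm}
We have $[d_i(u),d_j(v)]=0$ for all $i,j$. Moreover, $[d_i(u),b_j(v)]=0$ for $i\ne j,j+1$, and $[b_i(u),b_j(v)]=0$ for $|i-j|>1$.
\end{cor}

\begin{proof}
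With all indices equal to $1$, \eqref{quat} reads $(u^2-(v+1)^2)[s_{11}(u),s_{11}(v)]=0$. Applied to $S^{[i-1]}(u)$, this gives $[d_i(u),d_i(v)]=0$. In every other case, for a suitable $m$, one series comes from the upper left corner of size $m$ and the other from $S^{[m]}$.
\end{proof}

Put $i'=N+1-i$. By Lemma \ref{lem:basic}(1)--(3), the matrix $S^\vee(u)$ with entries $s^\vee_{ij}(u)=\tl s_{j'i'}(-u-\frac N2)$ is a reflection matrix over $\cA^{\op}$.

\begin{lem}\label{lem:mirror}
For $1\le k\le N$ and $1\le i<N$, the series attached to $S^\vee(u)$ satisfy
\[
d_k^\vee(u)=d_{k'}(-u-\tfrac N2)^{-1},\qquad b^\vee_{i,r}=(-1)^rb_{N-i,r},\qquad h_i^\vee(u)=h_{N-i}(-u).
\]
\end{lem}

\begin{proof}
With products taken in $\cA^{\op}$, we have $\tl s_{j'i'}=\sum_k(F^{-1})_{k'i'}\,d_{k'}^{-1}\,(E^{-1})_{j'k'}$. Evaluated at $-u-\frac N2$, this is the Gauss decomposition of $S^\vee(u)$. Since $(F^{-1})_{k+1,k}=-f_{k+1,k}$, we get $b_i^\vee(u)=-b_{N-i}(-u)$, and the formulas follow.
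\end{proof}

\subsection{A Riccati formula}

For $2\le a,c\le N$, put
\[
g_a(u)=\sum_{r\ge0}g_{a,r}u^{-r-1}=f_{a1}(u-\hf),\qquad
\sigma_{ca}(u)=\big(s_{ca}-f_{c1}s_{1a}\big)(u-\hf).
\]
Thus $g_2(u)=b_1(u)$ and $g_{a,0}=s_{a1}^{(1)}$. The $\sigma_{ca}(u)$ are the entries of $S^{[1]}(u)$, with rows and columns labelled by $2,\dots,N$. In particular $\sigma_{22}(u)=d_2(u-\hf)$.

\begin{lem}
For $2\le a,c\le N$, we have
\begin{equation}\label{riccati}
[g_{a,0},g_c(u)]+g_c(u)g_a(u)=\sigma_{ca}(u)\,d_1(u-\hf)^{-1}-\delta_{ac}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{zero}, $\ad s_{a1}^{(1)}$ sends $s_{c1}$ to $s_{ca}-\delta_{ac}s_{11}$ and $s_{11}$ to $s_{a1}+s_{1a}$. It therefore sends $f_{c1}=s_{c1}s_{11}^{-1}$ to
\[
(s_{ca}-\delta_{ac}s_{11})s_{11}^{-1}-f_{c1}(s_{a1}+s_{1a})s_{11}^{-1}
=(s_{ca}-f_{c1}s_{1a})d_1^{-1}-\delta_{ac}-f_{c1}f_{a1}.\qedhere
\]
\end{proof}

\section{Current relations in low ranks}
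\label{sec:low}

In this section we verify the relations not covered by Corollary \ref{cor:comm}. Let $(c_{ij})_{1\le i,j<N}$ be the Cartan matrix of type $A_{N-1}$, and put $c_{0j}=-\delta_{j1}$.

\subsection{The action of the Cartan currents}

Take $(i,j,k,l)=(1,1,2,1)$ in \eqref{quat} and multiply on the right by $s_{11}(v)^{-1}$, which commutes with $s_{11}(u)$. The result is
\[
(u^2-v^2)[d_1(u),f_{21}(v)]=(u+v+1)s_{21}(u)-(u-v)s_{12}(u)-(2v+1)f_{21}(v)d_1(u).
\]
After replacing $v$ by $v-\hf$, this becomes
\begin{equation}\label{key}
\begin{split}
\big(u^2-(v-\hf)^2\big)d_1(u)b_1(v)&-\big(u^2-(v+\hf)^2\big)b_1(v)d_1(u)\\
&=(u+v+\hf)s_{21}(u)-(u-v+\hf)s_{12}(u).
\end{split}
\end{equation}

\begin{prop}\label{prop:hb}
For $0\le i<N$, $1\le j<N$ and $s\in\bN$, we have
\begin{equation}\label{hbu}
\big(u^2-\tfrac14c_{ij}^2\big)[h_i(u),b_{j,s}]=[h_i(u),b_{j,s+2}]+c_{ij}\{h_i(u),b_{j,s+1}\}.
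\end{equation}
\end{prop}

\begin{proof}
Define a linear map $p\mapsto b_j[p]$ on $\bC[x]$ by $b_j[x^r]=b_{j,r}$, and extend it coefficientwise to $\bC[x]((u^{-1}))$. Say that an invertible series $a(u)$ has \emph{multiplier} $\phi\in1+u^{-1}\bC[x][[u^{-1}]]$ if
\[
a(u)\,b_j[p]\,a(u)^{-1}=b_j[\phi p]\qquad\text{for all }p.
\]
Multipliers are compatible with products, inverses and the substitutions $u\mapsto\pm u+\text{const}$. Put
\[
\phi_c(u,x)=\frac{u^2-(x-\frac c2)^2}{u^2-(x+\frac c2)^2}.
\]
It suffices to show that $h_i(u)$ has multiplier $\phi_{c_{ij}}$, since \eqref{hbu} is then the case $p=\big(u^2-(x+\hf c_{ij})^2\big)x^s$.

The right-hand side of \eqref{key} has no negative powers of $v$. Comparing the coefficients of these powers gives
\[
d_1(u)\,b_1\big[(u^2-(x-\hf)^2)p\big]=b_1\big[(u^2-(x+\hf)^2)p\big]\,d_1(u)
\]
for $p=x^s$, and hence for all $p\in\bC[x]((u^{-1}))$. Applying this to $S^{[j-1]}(u)$, we find that
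\begin{equation}\label{mult1}
d_j(u-\tfrac{j-1}2)\quad\text{has multiplier}\quad\phi_{-1}(u,x).
\end{equation}
Now use \eqref{mult1} for $S^\vee(u)$ and the index $N-j$. By Lemma \ref{lem:mirror}, the series in question is $d_{j+1}(-u-\frac{j+1}2)^{-1}$, and $b^\vee_{N-j}[p(x)]=b_j[p(-x)]$. Conjugation by $a^{-1}$ in $\cA^{\op}$ is conjugation by $a$ in $\cA$, and $\phi_{-1}(-u,-x)=\phi_1(u,x)$. Hence
\begin{equation}\label{mult2}
d_{j+1}(u-\tfrac{j+1}2)\quad\text{has multiplier}\quad\phi_{1}(u,x).
\end{equation}
The other $d_k(u)$ have multiplier $\phi_0=1$ by Corollary \ref{cor:comm}. Since $\phi_1^{-1}=\phi_{-1}$, it follows from \eqref{mult1} and \eqref{mult2} that $h_{j\pm1}(u)$ have multiplier $\phi_{-1}$, and that $h_j(u)$ has multiplier
\[
\phi_1(u-\hf,x)\phi_1(u+\hf,x)
=\frac{(u-x)(u+x-1)}{(u-x-1)(u+x)}\cdot\frac{(u-x+1)(u+x)}{(u-x)(u+x+1)}=\phi_2(u,x).
\]
The remaining $h_i(u)$ have multiplier $1$.
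\end{proof}

The constant term of \eqref{hbu} is $[h_{i,1},b_{j,s}]=2c_{ij}b_{j,s+1}$. The Cartan matrix is invertible, so suitable linear combinations of the $\ad h_{k,1}$ are derivations $\partial_1,\dots,\partial_{N-1}$ of $\cA$ with
\begin{equation}\label{shift}
\partial_i(b_{j,r})=\delta_{ij}b_{j,r+1},\qquad\partial_i(h_{j,r})=0.
\end{equation}

\subsection{The rank 1 case}

Let $\Lambda\subset\bC[x,y]$ be the ring of symmetric polynomials. We call $P(x,-x)$ the \emph{restriction} of $P\in\Lambda$.

\begin{lem}\label{lem:sym}
Let $\Phi\colon\Lambda\to\cA$ and $\partial\colon\cA\to\cA$ be linear maps with $\partial\Phi(P)=\Phi((x+y)P)$ for all $P$. Suppose that for each $n\in\bN$ there is a $P_n\in\Lambda$ of degree $2n$ with restriction $x^{2n}$ and with $\partial\Phi(P_n)=0$. Then $\Phi(P)$ depends only on the restriction of $P$.
\end{lem}

\begin{proof}
The kernel of restriction is $(x+y)\Lambda$, so we must show that $\partial\Phi=0$. The restriction of a nonzero $P\in\Lambda$ is an even polynomial. Hence $P=\sum_{2n\le\deg P}a_nP_n+(x+y)P'$ with $a_n\in\bC$, $P'\in\Lambda$ and $\deg P'<\deg P$. Then $\partial\Phi(P)=\partial^2\Phi(P')$, which vanishes by induction on the degree.
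\end{proof}

For $k\in\bN$, put
\[
\Delta_k=\frac{x^k-y^k}{x-y}=\sum_{p+q=k-1}x^py^q\in\Lambda.
\]
Its restriction is $x^{k-1}$ for odd $k$, and $0$ for even $k$.

\begin{prop}\label{prop:bibi}
For $1\le i<N$ and $r,s\in\bN$, we have $h_{i,2r}=0$ and
\[
[b_{i,r+1},b_{i,s}]-[b_{i,r},b_{i,s+1}]=\{b_{i,r},b_{i,s}\}-2(-1)^rh_{i,r+s+1}.
\]
\end{prop}

\begin{proof}
Passing to $S^{[i-1]}(u)$, we may assume that $i=1$. Let $\mu\colon\bC[x,y]\to\cA$ be the linear map $x^ry^s\mapsto b_{1,r}b_{1,s}$, and put $\Phi(P)=\mu((1-x+y)P)$. By \eqref{shift}, $\partial_1\Phi(P)=\Phi((x+y)P)$. For $a=c=2$, formula \eqref{riccati} reads
\[
[b_{1,0},b_1(u)]+b_1(u)^2=h_1(u)-1.
\]
The coefficient of $u^{-k-1}$ on the left is $\mu(y^k-x^k+\Delta_k)=\Phi(\Delta_k)$. Thus $\Phi(\Delta_k)=h_{1,k}$, and Lemma \ref{lem:sym} applies with $\partial=\partial_1$ and $P_n=\Delta_{2n+1}$.

Since $\Delta_{2r}$ restricts to $0$, we get $h_{1,2r}=0$. Since $x^ry^s+x^sy^r$ and $2(-1)^r\Delta_{r+s+1}$ have the same restriction, we get
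\[
\{b_{1,r},b_{1,s}\}-[b_{1,r+1},b_{1,s}]+[b_{1,r},b_{1,s+1}]=\Phi(x^ry^s+x^sy^r)=2(-1)^rh_{1,r+s+1}.\qedhere
\]
\end{proof}

\subsection{The rank 2 case}

Suppose that $N\ge3$. By \eqref{zero}, the element $b_{2,0}=s_{32}^{(1)}$ commutes with $s_{11}(u)$, and $[b_{2,0},s_{21}(u)]=s_{31}(u)$. Therefore
\begin{equation}\label{f31}
[b_{2,0},f_{21}(u)]=f_{31}(u).
\end{equation}

\begin{prop}\label{prop:bibj}
For $|i-j|=1$ and $r,s\in\bN$, we have
\[
[b_{i,r+1},b_{j,s}]-[b_{i,r},b_{j,s+1}]=-\hf\{b_{i,r},b_{j,s}\}.
\]
\end{prop}

\begin{proof}
The relation is symmetric under $(i,r)\leftrightarrow(j,s)$, so let $j=i+1$. Passing to the upper left corner of size $3$ of $S^{[i-1]}(u)$, we may assume that $N=3$ and $i=1$. The last row of $\wtl S=E^{-1}D^{-1}F^{-1}$ is then $d_3^{-1}\,(f_{32}f_{21}-f_{31},\,-f_{32},\,1)$. By Lemma \ref{lem:basic}(5), $\ad b_{1,0}$ kills $\tl s_{33}$ and sends $\tl s_{32}$ to $-\tl s_{31}$. Hence $[b_{1,0},f_{32}]=f_{32}f_{21}-f_{31}$. Adding \eqref{f31} and taking the coefficient of $u^{-2}$, we obtain
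\[
[b_{1,0},\,b_{2,1}-b_{2,0}]+[b_{2,0},\,b_{1,1}-\hf b_{1,0}]=b_{2,0}b_{1,0}.
\]
This is the relation for $r=s=0$. Now apply $\partial_1^r\partial_2^s$.
\end{proof}

\subsection{Proof of the Serre relations}

For $1\le i,j<N$ with $|i-j|=1$, and $r\in\bN$, define elements $Z_{ij}(m,r)$ by
\begin{equation}\label{Z}
\sum_{m\ge0}Z_{ij}(m,r)u^{-m-1}=\frac{[h_i(u),b_{j,r+1}]-\{h_i(u),b_{j,r}\}}{u^2-\frac14}.
\end{equation}
Since $h_i(u)$ is even, $Z_{ij}(m,r)=0$ for even $m$. By \eqref{hbu},
\begin{equation}\label{Zhb}
Z_{ij}(m,r)=[h_{i,m},b_{j,r-1}]\qquad\text{for }r\ge1.
\end{equation}
We write $\Sym_{k_1,k_2}a(k_1,k_2)=a(k_1,k_2)+a(k_2,k_1)$.

\begin{prop}\label{prop:serre}
For $|i-j|=1$ and $k_1,k_2,r\in\bN$, we have
\begin{equation}\label{serreZ}
\Sym_{k_1,k_2}\big[b_{i,k_1},[b_{i,k_2},b_{j,r}]\big]=(-1)^{k_1}Z_{ij}(k_1+k_2+1,r).
\end{equation}
\end{prop}

\begin{proof}
The derivation $\partial_j$ raises $r$ by one on both sides, so we may take $r=0$.

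First let $j=i+1$. Passing to $S^{[i-1]}(u)$, we may assume that $(i,j)=(1,2)$. By \eqref{f31} we have $g_{3,l}=[b_{2,0},b_{1,l}]$. Define a linear map $\Psi\colon\bC[x,y]\to\cA$ by
\[
\Psi(x^ky^l)=\big[b_{1,k},[b_{1,l},b_{2,0}]\big]=[g_{3,l},b_{1,k}].
\]
Then $\partial_1\Psi(P)=\Psi((x+y)P)$. Subtracting \eqref{riccati} for $(a,c)=(2,3)$ from \eqref{riccati} for $(a,c)=(3,2)$ gives
\begin{equation}\label{antisym}
[g_{3,0},b_1(u)]+[g_3(u),b_{1,0}]-[g_3(u),b_1(u)]=\big(\sigma_{23}(u)-\sigma_{32}(u)\big)d_1(u-\hf)^{-1}.
\end{equation}
The coefficient of $v^0$ in \eqref{key}, written for $S^{[1]}(u)$, gives
\[
(u+\hf)\big(\sigma_{23}(u)-\sigma_{32}(u)\big)=[d_2(u-\hf),b_{2,1}]-\{d_2(u-\hf),b_{2,0}\}.
\]
As $d_1$ commutes with $d_2$ and $b_2$, the right-hand side of \eqref{antisym} is therefore equal to $(u-\hf)\sum_mZ_{12}(m,0)u^{-m-1}$. Comparing the coefficients of $u^{-2n-1}$ in \eqref{antisym}, we get
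\[
\Psi\big(x^{2n}+y^{2n}-\Delta_{2n}\big)=Z_{12}(2n+1,0).
\]
This element is killed by $\partial_1$. So Lemma \ref{lem:sym} applies to $\Psi|_\Lambda$ with $P_n=\hf(x^{2n}+y^{2n}-\Delta_{2n})$.

The left-hand side of \eqref{serreZ} is $\Psi(P)$ for $P=x^{k_1}y^{k_2}+x^{k_2}y^{k_1}$. If $k_1+k_2=2n$, then $P$ has the same restriction as $2(-1)^{k_1}P_n$, and \eqref{serreZ} follows. If $k_1+k_2$ is odd, then $P$ restricts to $0$, and both sides of \eqref{serreZ} vanish.

For $j=i-1$, apply the case just proved to $S^\vee(u)$ and the pair $(N-i,N-j)$. Commutators change sign in $\cA^{\op}$, so Lemma \ref{lem:mirror} gives $Z^\vee_{N-i,N-j}(m,0)=Z_{ij}(m,0)$. We obtain \eqref{serreZ} with its left-hand side multiplied by $(-1)^{k_1+k_2}$. This sign does not matter, because the right-hand side vanishes when $k_1+k_2$ is odd.
\end{proof}

\section{Drinfeld type presentations}
\label{sec:Dr}

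In this section we state the two presentations of \cite[\S5]{LWZ23} and complete their proofs.

\subsection{Main results}

\begin{thm}[Lu--Wang--Zhang]\label{thm:main}
The twisted Yangian $\Y_N$ has a presentation with generators $h_{i,r}$ $(0\le i<N)$ and $b_{j,r}$ $(1\le j<N)$, where $r\in\bN$, and the following relations, for $r,s,k_1,k_2\in\bN$:
\begin{align}
[h_{i,r},h_{j,s}]&=0,\qquad h_{i,2r}=0,\label{R1}\\
[h_{i,r+1},b_{j,s}]-[h_{i,r-1},b_{j,s+2}]&=c_{ij}\{h_{i,r-1},b_{j,s+1}\}+\tfrac14c_{ij}^2[h_{i,r-1},b_{j,s}],\label{R2}\\
[b_{i,r+1},b_{j,s}]-[b_{i,r},b_{j,s+1}]&=\hf c_{ij}\{b_{i,r},b_{j,s}\}-2\delta_{ij}(-1)^rh_{i,r+s+1},\label{R3}\\
[b_{i,r},b_{j,s}]&=0\qquad(|i-j|>1),\label{R4}\\
\Sym_{k_1,k_2}\big[b_{i,k_1},[b_{i,k_2},b_{j,r}]\big]&=(-1)^{k_1}[h_{i,k_1+k_2+1},b_{j,r-1}]\qquad(|i-j|=1).\label{R5}
\end{align}
Here $h_{i,-1}=1$ and $h_{i,m}=0$ for $m<-1$. For $r=0$, the right-hand side of \eqref{R5} is defined by
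\begin{equation}\label{conv}
[h_{i,m+1},b_{j,-1}]:=\sum_{p\ge0}4^{-p}\big([h_{i,m-2p-1},b_{j,1}]-\{h_{i,m-2p-1},b_{j,0}\}\big).
\end{equation}
\end{thm}

The \emph{special twisted Yangian} $\SY_N$ is the subalgebra of $\Y_N$ fixed by all the automorphisms $\nu_\gamma\colon S(u)\mapsto\gamma(u)S(u)$ with $\gamma(u)\in1+u^{-2}\bC[[u^{-2}]]$. Let $\SX_N$ be the subalgebra of $\X_N$ generated by the coefficients of $e_{i,i+1}(u)$, $f_{i+1,i}(u)$ and $h_i(u)$ for $1\le i<N$.

\begin{thm}[Lu--Wang--Zhang]\label{thm:special}
The algebra $\SY_N$ has a presentation with generators $h_{i,r}$ and $b_{i,r}$ $(1\le i<N$, $r\in\bN)$ and relations \eqref{R1}--\eqref{R5} for $1\le i,j<N$. It is isomorphic to $\SX_N$.
\end{thm}

\subsection{A spanning lemma}

Let $\mathfrak L$ be the Lie algebra with generators $\xi_{i,r}$ $(1\le i<N$, $r\in\bN)$ and relations
\begin{align}
[\xi_{i,r+1},\xi_{j,s}]&=[\xi_{i,r},\xi_{j,s+1}],\label{L1}\\
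[\xi_{i,r},\xi_{j,s}]&=0\qquad(|i-j|>1),\label{L2}\\
\Sym_{k_1,k_2}\big[\xi_{i,k_1},[\xi_{i,k_2},\xi_{j,r}]\big]&=0\qquad(|i-j|=1).\label{L3}
\end{align}
For $1\le i\le j<N$, put $\xi_{[i,j],r}=(\ad\xi_{j,0})\cdots(\ad\xi_{i+1,0})\,\xi_{i,r}$.

\begin{lem}\label{lem:span}
The elements $\xi_{[i,j],r}$ span $\mathfrak L$.
\end{lem}

\begin{proof}
Let $V$ be the span of the elements $w_{j,r}=\xi_{[1,j],r}$. It suffices to show that $V$ is an ideal. Indeed, $\mathfrak L$ is then the sum of $V$ and the subalgebra generated by the $\xi_{i,r}$ with $i\ge2$, and we conclude by induction on $N$.

By Serre's theorem \cite[Chap.~VI]{Se87}, the Lie algebra of strictly lower triangular matrices is presented by the generators $\sE_{i+1,i}$ and the relations $(\ad\sE_{i+1,i})^{1-c_{ij}}\sE_{j+1,j}=0$ for $i\ne j$. So it maps to $\mathfrak L$ by $\sE_{i+1,i}\mapsto\xi_{i,0}$. This map sends $\sE_{j+1,1}$ to $w_{j,0}$, whence $[\xi_{k,0},w_{j,0}]=\delta_{k,j+1}w_{k,0}\in V$.

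The relations show that $\partial_m(\xi_{i,r})=\delta_{im}\xi_{i,r+1}$ defines commuting derivations $\partial_m$ of $\mathfrak L$. We have $w_{2,0}=[\xi_{2,0},\xi_{1,0}]$, and $w_{m,0}=[[\xi_{m,0},\xi_{m-1,0}],w_{m-2,0}]$ for $m\ge3$ by \eqref{L2}. By \eqref{L1}, $\partial_m-\partial_{m-1}$ kills $w_{m,0}$, and hence kills $w_{j,0}$ for $j\ge m\ge2$. Since $w_{j,r}=\partial_1^rw_{j,0}$, it follows that $\partial_mw_{j,r}$ equals $w_{j,r+1}$ for $m\le j$, and $0$ for $m>j$. In particular each $\partial_m$ preserves $V$.

Unless $k=j=1$, we can choose $m\le j$ with $m\ne k$. Then $[\xi_{k,s},w_{j,r}]$ is obtained from $[\xi_{k,0},w_{j,0}]$ by applying $\partial_m^r\partial_k^s$ if $k>j$, or $\partial_m^r(\partial_k-\partial_m)^s$ if $k\le j$. So it lies in $V$. Finally, $[\xi_{1,s},\xi_{1,r}]$ is symmetric in $r,s$ by \eqref{L1}, and is therefore zero.
\end{proof}

\subsection{Proof of the presentations}
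\label{subsec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Y_N^{\Dr}$ be the algebra defined by \eqref{R1}--\eqref{R5}. The currents of $\Y_N$ satisfy these relations. Indeed, \eqref{R1}, \eqref{R3} and \eqref{R4} follow from Corollary \ref{cor:comm}, Propositions \ref{prop:bibi} and \ref{prop:bibj}, and the evenness of $h_0(u)=s_{11}(u)$. Relation \eqref{R2} is the coefficient of $u^{-r}$ in \eqref{hbu}. Relation \eqref{R5} is \eqref{serreZ}, by \eqref{Zhb} and because the sum in \eqref{conv} is $Z_{ij}(m+1,0)$. We thus have a homomorphism $\pi\colon\Y_N^{\Dr}\to\Y_N$.

In $\Y_N^{\Dr}$ put $b_{[i,j],r}=(\ad b_{j,0})\cdots(\ad b_{i+1,0})\,b_{i,r}$, and fix a total order on the elements
\begin{equation}\label{gens}
h_{i,2r+1}\quad(0\le i<N),\qquad b_{[i,j],r}\quad(1\le i\le j<N),\qquad r\in\bN,
\end{equation}
in which the $h_{0,2r+1}$ come first. We show that the ordered monomials in \eqref{gens} span $\Y_N^{\Dr}$, and that their images form a basis of $\Y_N$. It will follow that $\pi$ is bijective.

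Filter $\Y_N^{\Dr}$ by $\deg h_{i,r}=\deg b_{i,r}=r+1$. In each of \eqref{R2}--\eqref{R5}, including the case \eqref{conv}, the terms on the right have smaller degree than those on the left. In the associated graded algebra, \eqref{R2} becomes $[\bar h_{i,r+1},\bar b_{j,s}]=[\bar h_{i,r-1},\bar b_{j,s+2}]$. Together with $h_{i,-1}=1$ and \eqref{R1}, this shows that the $\bar h_{i,r}$ are central. The $\bar b_{i,r}$ satisfy \eqref{L1}--\eqref{L3}. So the associated graded algebra is a quotient of the polynomial algebra in the $h_{i,2r+1}$ over $\mathrm U(\mathfrak L)$. By Lemma \ref{lem:span} it is spanned by the ordered monomials, and hence so is $\Y_N^{\Dr}$.

Now use the filtration of $\Y_N$ from Proposition \ref{prop:PBW}. A product of two or more generators $s_{kl}^{(p)}$ whose superscripts add up to $r+1$ has degree less than $r$. Thus $S=FDE$ shows that the coefficients of $u^{-r-1}$ in $f_{i+1,i}(u)$ and $d_i(u)$ agree with $s_{i+1,i}^{(r+1)}$ and $s_{ii}^{(r+1)}$ modulo degree less than $r$. Shifts of $u$ also contribute only terms of smaller degree. By \eqref{currents} and \eqref{zero}, the images of $\pi(h_{0,r})$, $\pi(h_{i,r})$ for $i\ge1$, and $\pi(b_{[i,j],r})$ in the degree $r$ component of $\gr\Y_N$ are therefore
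\[
\bar s_{11}^{(r+1)},\qquad\bar s_{i+1,i+1}^{(r+1)}-\bar s_{ii}^{(r+1)},\qquad\bar s_{j+1,i}^{(r+1)}.
\]
So the elements \eqref{gens} give a basis of the Lie algebra $\mathfrak{gl}_N[z]^\theta$. By Proposition \ref{prop:PBW}, the images of their ordered monomials form a basis of $\Y_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:special}]
Let $M$ run over the ordered monomials in \eqref{gens} which contain no $h_{0,2r+1}$. Every element of $\Y_N$ is uniquely a sum $\sum_Mp_M(h_0)M$, where each $p_M$ is a polynomial in the coefficients $h_{0,2r+1}$ of $h_0(u)$. The automorphism $\nu_\gamma$ fixes $F(u)$ and multiplies $D(u)$ by $\gamma(u)$. So it fixes each $M$ and sends $h_0(u)$ to $\gamma(u)h_0(u)$. For an element of $\SY_N$ we thus have the polynomial identities $p_M(\gamma h_0)=p_M(h_0)$ for all $\gamma$. Evaluating at $h_0(u)=1$ shows that $p_M$ is constant. Hence the monomials $M$ form a basis of $\SY_N$.

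Let $\SY_N^{\Dr}$ be the algebra presented in the theorem. The relations without $h_0$ were proved for every reflection matrix, so we have homomorphisms
\[
\SY_N^{\Dr}\longrightarrow\SX_N\longrightarrow\Y_N.
\]
The spanning argument of the preceding proof shows that the monomials $M$ span $\SY_N^{\Dr}$. The composite is therefore an isomorphism onto $\SY_N$.

It remains to see that the first map is surjective. Setting $v=-u-\hf$ in \eqref{key} gives $d_1(u)b_1(-u-\hf)=s_{12}(u)$, that is, $e_{12}(u)=b_1(-u-\hf)$. For $S^{[i-1]}(u)$ this reads $e_{i,i+1}(u)=b_i(-u-\frac i2)$. So $\SX_N$ is generated by the $h_{i,r}$ and $b_{i,r}$ with $1\le i<N$.
\end{proof}

\begin{thebibliography}{MNO96}

\bibitem[BK05]{BK05} J. Brundan and A. Kleshchev, \emph{Parabolic presentations of the Yangian $Y(\mathfrak{gl}_n)$}, Comm. Math. Phys. \textbf{254} (2005), 191--220.

\bibitem[Dr88]{Dr88} V. Drinfeld, \emph{A new realization of Yangians and quantized affine algebras}, Soviet Math. Dokl. \textbf{36} (1988), 212--216.

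\bibitem[GTL13]{GTL13} S. Gautam and V. Toledano Laredo, \emph{Yangians and quantum loop algebras}, Selecta Math. (N.S.) \textbf{19} (2013), 271--336.

\bibitem[Le93]{Le93} S. Levendorskii, \emph{On generators and defining relations of Yangians}, J. Geom. Phys. \textbf{12} (1993), 1--11.

\bibitem[Lu25]{Lu25} K. Lu, \emph{Minimalistic presentation and coideal structure of twisted Yangians}, arXiv:2511.07136.

\bibitem[LPT$^+$25]{LPT+25} K. Lu, Y.-N. Peng, L. Tappeiner, L. Topley and W. Wang, \emph{Shifted twisted Yangians and finite $W$-algebras of classical type}, arXiv:2505.03316.

\bibitem[LWZ23]{LWZ23} K. Lu, W. Wang and W. Zhang, \emph{A Drinfeld type presentation of twisted Yangians}, arXiv:2308.12254.

\bibitem[LWZ24]{LWZ24} K. Lu, W. Wang and W. Zhang, \emph{Affine $\imath$quantum groups and twisted Yangians in Drinfeld presentations}, arXiv:2406.05067.

\bibitem[LZ24]{LZ24} K. Lu and W. Zhang, \emph{A Drinfeld type presentation of twisted Yangians of quasi-split type}, arXiv:2408.06981.

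\bibitem[LW21]{LW21} M. Lu and W. Wang, \emph{A Drinfeld type presentation of affine $\imath$quantum groups I: split ADE type}, Adv. Math. \textbf{393} (2021), 108111.

\bibitem[Mol07]{Mol07} A. Molev, \emph{Yangians and classical Lie algebras}, Math. Surveys Monogr. \textbf{143}, Amer. Math. Soc., 2007.

\bibitem[MNO96]{MNO96} A. Molev, M. Nazarov and G. Olshanski, \emph{Yangians and classical Lie algebras}, Russian Math. Surveys \textbf{51} (1996), 205--282.

\bibitem[Ol92]{Ol92} G. Olshanski, \emph{Twisted Yangians and infinite-dimensional classical Lie algebras}, in: Quantum groups (Leningrad, 1990), Lecture Notes in Math. \textbf{1510}, Springer, 1992.

\bibitem[PRS14]{PRS14} S. Pakuliak, E. Ragoucy and N. Slavnov, \emph{Zero modes method and form factors in quantum integrable models}, arXiv:1412.6037.

\bibitem[Re26]{Re26} V. Regelskis, \emph{Twisted Yangians of split types BI, CI, DI and Drinfeld type current relations}, arXiv:2607.14692.

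\bibitem[Se87]{Se87} J.-P. Serre, \emph{Complex semisimple Lie algebras}, Springer, 1987.

\end{thebibliography}

\end{document}
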